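\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Dirichlet polynomials with multiplicative coefficients]{The order of the $L^q$ norms of Dirichlet polynomials with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_N(s)=\sum_{n\le N}a(n)n^{-1/2-s}$, where $a(n)$ is multiplicative, grows moderately, and satisfies $\sum_{p\le x}|a(p)|^2/p\sim c\log\log x$ with the error term of the prime number theorem. The exact order of magnitude of $\|D_N\|_q$ is found for every $c>0$ and every $0<q\le 1$, the range left open by Bondarenko, Heap, and Seip. Their upper bounds in this range turn out to be sharp precisely when $c>4$. As a consequence, the order of every pseudomoment of every power of the Riemann zeta function is determined. An example shows that the result fails if only $\sum_{p\le x}|a(p)|^2/p=c\log\log x+O(1)$ is assumed.
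\end{abstract}

\maketitle

\section{Introduction}

Let $a(n)$ be a multiplicative function, and put $D_N(s):=\sum_{n\le N}a(n)n^{-1/2-s}$. Our subject is the size of
\[ \|D_N\|_q:=\left(\lim_{T\to\infty}\frac1T\int_0^T|D_N(it)|^q\,dt\right)^{1/q} \]
for $0<q\le1$. We write
\[ L:=\log N,\qquad \ell:=\log\log N,\qquad \lambda_a(x):=\sum_{p\le x}\frac{|a(p)|^2}{p}, \]
and we work under two conditions:
\begin{itemize}
\item[(A)] For some $C>0$ and $0\le\theta<1/4$, all prime powers satisfy $|a(p^m)|\le Cp^{\theta m}$.
\item[(C)] There are constants $c>0$ and $c_0$ such that, for every $\kappa>0$ and all $x\ge2$,
\[ \lambda_a(x)=c\log\log x+c_0+O_\kappa\big((\log x)^{-\kappa}\big). \]
\end{itemize}
Both hold for the coefficients of $\zeta(s)^z$ with $z\neq0$ complex, where $c=|z|^2$. They also hold for those of the Dedekind zeta function of a Galois extension of $\mathbb Q$, where $c$ is the degree.

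Condition (A) is taken from Bondarenko, Heap, and Seip \cite{BHS}. Their condition (B) is not needed here. Assuming (A) and
\begin{equation}\label{selberg} \lambda_a(x)=c\log\log x+O(1), \end{equation}
they proved \cite[Theorems 1 and 3]{BHS} that
\begin{equation}\label{bhs}
L^{cq/4}\ll_q\|D_N\|_q\ll_q\begin{cases}L^{cq/4},&q>1,\\ \ell L^{c/4},&q=1,\\ L^{c/4},&0<q<1,\end{cases}
\end{equation}
and they asked for the true order when $0<q\le1$. The following theorem gives it. We put $\alpha:=\sqrt c$ and $q_c:=4(\alpha-1)/c$, so that $0<q_c<1$ when $1<c<4$.

\begin{theorem}\label{main}
Let $a(n)$ be a multiplicative function satisfying $\operatorname{(A)}$ and $\operatorname{(C)}$, and fix $0<q_0<1$. Uniformly for $N\ge16$ and $q_0\le q\le1$,
\[
\|D_N\|_q\asymp\begin{cases}
L^{cq/4},&0<c\le1,\\[1mm]
\displaystyle L^{cq/4}\Big(\sum_{1\le m\le\ell}e^{cq(q_c-q)m/4}\,m^{-3\alpha q/4}\Big)^{1/q},&1<c<4,\\[1mm]
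L\,\ell^{-1/2}\min\big(\ell,(1-q)^{-1}\big),&c=4,\\[1mm]
L^{c/4}\min\big(\ell,(1-q)^{-1}\big),&c>4.
\end{cases}
\]
\end{theorem}

Together with \eqref{bhs}, this settles every pair $c>0$, $q>0$. For fixed $q$ and $1<c<4$, the theorem reads
\begin{equation}\label{table}
\|D_N\|_q\asymp\begin{cases}
L^{\alpha-1}\ell^{-3\alpha/4},&q<q_c,\\
L^{\alpha-1}\ell^{\alpha(3-2\alpha)/(4\alpha-4)},&q=q_c,\ c<9/4,\\
L^{1/2}(\log\ell)^{9/8},&q=q_c=8/9,\ c=9/4,\\
L^{\alpha-1},&q=q_c,\ c>9/4,\\
L^{cq/4},&q>q_c.
\end{cases}
\end{equation}
The upper bounds in \eqref{bhs} for $q\le1$, including the factor $\ell$ at $q=1$, are thus sharp if and only if $c>4$. The divisor function is the borderline case: its norm has order $L/\sqrt\ell$ for $q<1$ and $L\sqrt\ell$ for $q=1$.

Most earlier work concerns the coefficients of $\zeta(s)^\alpha$, for which $\|D_N\|_q^q$ is called a pseudomoment. The study of these began with Conrey and Gamburd \cite{CG}. Heap \cite{He} improved the upper bound in \eqref{bhs} for $\alpha=1$, and Bondarenko, Brevig, Saksman, Seip, and Zhao \cite{BBSSZ} showed that the lower bound is not sharp when $\alpha>1$ and $q$ is small. Gerspach \cite{Ge} found the order for $\alpha=1$, and for $1<\alpha<2$ with $q>q_c$. For all other $q$ and $\alpha>1$ he found it up to a power of $\ell$. Gerspach and Lamzouri \cite{GL} settled the case $c<1$. They need only \eqref{selberg}, but their growth condition requires $a(p)$ to be bounded. Recently Hamdan \cite{Ham} proved the upper bound in the first line of \eqref{table} for $\zeta(s)^\alpha$, confirming part of a conjecture from Gerspach's thesis. For powers of $\zeta(s)$, the new parts of Theorem~\ref{main} are therefore the lower bound for $q<q_c$, both bounds for $q=q_c$, both bounds for $\alpha=2$, and the lower bounds for $\alpha>2$.

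The proof rests on a two-sided comparison with a Gaussian quantity. Let $g_p$ be independent standard complex Gaussian variables, so that $\E|g_p|^2=1$, and set
\[ G_y(s):=2\Real\sum_{p\le y}|a(p)|g_p\,p^{-1/2-s},\qquad
\Phi_q(N):=\E\left(\int_\R e^{G_N(it)}\frac{L\,dt}{1+L^2t^2}\right)^{q/2}. \]

\begin{theorem}\label{gauss}
Under the hypotheses of Theorem~\ref{main}, we have $\|D_N\|_q^q\asymp\Phi_q(N)$ uniformly for $N\ge16$ and $q_0\le q\le1$.
\end{theorem}

The passage from $D_N$ to integrals of random Euler products follows the method of Harper \cite{Har}, as adapted in \cite{Ge}. We then make the Euler factors Gaussian one at a time, in the manner of Lindeberg. A replacement of this kind for fractional moments of Euler products also appears in \cite{CFG}. After that, Kahane's inequality lets us change the Gaussian model freely. It was used for random multiplicative functions by Gorodetsky and Wong \cite{GW}.

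We prove Theorem~\ref{gauss} in Section~\ref{secgauss} and Theorem~\ref{main} in Section~\ref{secmain}. In Section~\ref{secexample} we show that (C) cannot be weakened to \eqref{selberg}, even for $c=1$. Section~\ref{secfinal} records what is left open.

\section{Proof of Theorem~\ref{gauss}}\label{secgauss}

In this section and the next, $\tau:=q/2$ and $b_p:=|a(p)|^2/p$, and implied constants may depend on $a$ and $q_0$. Since $1\le\|D_N\|_q\le\|D_N\|_2$, we may assume that $N$ is large. Condition (C) gives
\begin{equation}\label{short}
\sum_{u<\log p\le u+\delta}b_p=c\log(1+\delta/u)+O_\kappa(u^{-\kappa}),\qquad \sum_{p\le y}b_p\log p\ll\log y
\end{equation}
for $u\ge1/3$, $\delta>0$, and $y\ge2$. By partial summation, it also gives
\begin{equation}\label{cosine}
\sum_{e^r<\log p\le e^{r'}}b_p\cos(h\log p)=c\min\Big(r'-r,\ \log^+\frac{e^{-r}}{|h|}\Big)+O_\kappa\big(1+|h|e^{-\kappa r}\big)
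\end{equation}
for $0\le r\le r'$ and real $h$. The covariance of $G_y(\sigma+it)$ and $G_y(\sigma+it+ih)$ is $2\sum_{p\le y}b_pp^{-2\sigma}\cos(h\log p)$.

\begin{lemma}\label{kahane}
Let $X$ and $Y$ be centered Gaussian processes on a subset of $\R$, with bounded variances and piecewise continuous paths, and let $w$ be a finite measure on that set. Suppose that $|\Var X(t)-\Var Y(t)|\le\Delta$ and $\Cov(X(t),X(t'))\le\Cov(Y(t),Y(t'))+\Delta$ for all $t,t'$. Then, for $0<\tau\le1$,
\[ \E\Big(\int e^Y dw\Big)^\tau\le e^{\Delta}\,\E\Big(\int e^X dw\Big)^\tau. \]
\end{lemma}

\begin{proof}
Kahane's inequality \cite{K} states that $\E(\int e^{X-\Var X/2}dw)^\tau$ does not increase when the covariance of $X$ is increased pointwise. Apply it, with the measure $e^{\Var X/2}dw$, to $X$ and to the sum of $Y$ and an independent centered Gaussian variable of variance $\Delta$. The added variable contributes the factor $e^{-\tau(1-\tau)\Delta/2}$, and the difference of the variances contributes at least $e^{-\tau\Delta/2}$.
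\end{proof}

Let $f(n)$ be the completely multiplicative function whose values at the primes are independent and uniformly distributed on the unit circle. With $P(n)$ the largest prime factor of $n$, we define for $u\in\R$
\[ F_y(s):=\sum_{P(n)\le y}\frac{a(n)f(n)}{n^{1/2+s}},\qquad S_y(u):=\sum_{P(n)\le y,\ n\le e^u}\frac{a(n)f(n)}{\sqrt n},\qquad R_y(u):=F_y(0)-S_y(u). \]
The Bohr correspondence (see \cite[Section 3]{SS}) gives $\|D_N\|_q^q=\E|S_N(L)|^q$.

Put $\sigma_0:=(1/4-\theta)/2$ and $\varepsilon_p:=p^{-1/4-\sigma_0}$. By (A), we have $|a(p^m)p^{-m(1/2+s)}|\le C\varepsilon_p^m$ for $\Real s\ge-\sigma_0$. Also $\sum_{p>y}\varepsilon_p^4\ll y^{-4\sigma_0}$. Using \eqref{short}, we get
\begin{equation}\label{ltwo}
\sum_{P(n)\le y}|a(n)|^2n^{2\sigma-1}\ll(\log y)^c,\qquad 0\le\sigma\le\min(\sigma_0,1/\log y).
\end{equation}

\begin{lemma}\label{swap}
Uniformly for $y\ge2$, $\sigma\ge-\sigma_0$, $0<\tau\le1$, and all finite measures $w$ on $\R$,
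\[ \E\Big(\int|F_y(\sigma+it)|^2dw(t)\Big)^\tau\asymp\E\Big(\int e^{G_y(\sigma+it)}dw(t)\Big)^\tau. \]
\end{lemma}

\begin{proof}
We replace the Euler factors one at a time. Condition on all factors except the one at $p$, and absorb them into the measure. By homogeneity we may normalize the result to a probability measure $\nu$. The factor at $p$ is $\sum_{m\ge0}\beta_m(\varepsilon_pf(p)p^{-it})^m$ with $\beta_0=1$ and $|\beta_m|\le C$. So we have to compare, at $\varepsilon=\varepsilon_p$, the functions
\[ h_1(\varepsilon):=\E\Big(\int\Big|\sum_{m\ge0}\beta_m(\varepsilon f(p)p^{-it})^m\Big|^2d\nu\Big)^\tau,\qquad
h_2(\varepsilon):=\E\Big(\int e^{2\varepsilon|\beta_1|\Real(g_pp^{-it})}d\nu\Big)^\tau. \]
It suffices to show that $h_1(\varepsilon_p)/h_2(\varepsilon_p)=\exp(O(\varepsilon_p^4))$ uniformly in $\nu$.

Both numbers are $O(1)$, by Jensen's inequality for $\E$. Both are at least $1$, by Jensen's inequality for $\nu$ followed, in the case of $h_1$, by subharmonicity. This takes care of bounded $p$.

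In a fixed neighborhood of $0$, the functions $h_1$ and $h_2$ are even and have uniformly bounded fourth derivatives. For $h_2$, this holds because the fourth derivative of the expression under the expectation is $O((1+|g_p|)^4e^{O(|g_p|)})$. Expanding to second order, we find for both $j=1$ and $j=2$ that
\[ h_j(\varepsilon)=1+\tau|\beta_1|^2\Big(1-(1-\tau)\Big|\int p^{-it}d\nu\Big|^2\Big)\varepsilon^2+O(\varepsilon^4).\qedhere \]
\end{proof}

Taking for $w$ a point mass and then using the concavity of $x^\tau$, we see that
\begin{equation}\label{trivial}
\E|F_N(0)|^q\asymp\E e^{\tau G_N(0)}\asymp L^{cq^2/4}\ll\Phi_q(N).
\end{equation}
Next, put
\[ I_y(\sigma):=\frac1{2\pi\log y}\int_\R\frac{|F_y(\sigma+it)|^2}{\sigma^2+t^2}\,dt. \]
By Plancherel's theorem, for $\sigma>0$ and for $0<\sigma\le\sigma_0$ respectively,
\begin{equation}\label{planch}
I_y(\sigma)=\frac1{\log y}\int_0^\infty|S_y(u)|^2e^{-2\sigma u}du,\qquad I_y(-\sigma)=\frac1{\log y}\int_\R|R_y(u)|^2e^{2\sigma u}du.
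\end{equation}
Suppose that $e^{1/\sigma_0}\le y\le N$, and that $v=-1$ or $v\ge1$. Set $\Omega:=2|v|L/\log y$. The covariances of $G_y(v/\log y+it)$ and $G_N(it)$ differ by at most
\[ 2\sum_{p\le y}b_p\big|1-p^{-2v/\log y}\big|+2\sum_{y<p\le N}b_p\ll\log\Omega, \]
as follows from \eqref{short} on splitting the first sum at $y^{1/|v|}$. The weights in $I_y(v/\log y)$ and $\Phi_q(N)$ differ by a factor $\Omega^{O(1)}$. Hence Lemmas~\ref{kahane} and~\ref{swap} give
\begin{equation}\label{stable}
\E\,I_y(v/\log y)^\tau=\Omega^{O(1)}\Phi_q(N).
\end{equation}

\begin{proof}[Proof of the bound from above in Theorem~\ref{gauss}]
Let $y_k:=N^{e^{-k}}$, and let $k_*$ be the largest $k$ with $\log y_k\ge1/\sigma_0$. Then
\begin{equation}\label{telescope}
S_N(L)=F_N(0)-R_{y_{k_*}}(L)-\sum_{k=1}^{k_*}\big(R_{y_{k-1}}(L)-R_{y_k}(L)\big).
\end{equation}
The first term is covered by \eqref{trivial}, and the second has bounded mean square by \eqref{ltwo}.

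Fix $k$, and write $y:=y_k$ and $\sigma:=1/\log y$. Let $\mathcal M$ be the set of integers $m>1$ with all prime factors in $(y,y^e]$. The $k$th difference in \eqref{telescope} equals
\[ \sum_{m\in\mathcal M}\frac{a(m)f(m)}{\sqrt m}R_y(L-\log m). \]
Given the $f(p)$ with $p\le y$, its mean square is $e^{-2e^k}Q$. Here
\[ Q:=\int|R_y(u)|^2e^{2\sigma u}d\nu(u), \]
and $\nu$ assigns the mass $|a(m)|^2m^{2\sigma-1}$ to the point $L-\log m$ for each $m\in\mathcal M$.

Set $\delta:=\sigma^c$. We claim that every interval of length $\delta$ has $\nu$-measure $O(\sigma\delta)$. By its Euler product, the total mass of $\nu$ is $O(1)$. If $m=pm'$ with $p\nmid m'$, we fix $m'$ and sum over $p$ by \eqref{short}. These $m$ therefore contribute $O(\sigma\delta)$. The remaining $m$ are squarefull, and their total mass is $\ll\sum_{p>y}\varepsilon_p^4\ll\sigma\delta$. This proves the claim.

Now insert in $Q$ the inequality
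\[ |R_y(u)|^2\le\frac2\delta\int_u^{u+\delta}\big(|R_y(v)|^2+|R_y(u)-R_y(v)|^2\big)dv. \]
By the claim and \eqref{planch}, the first term contributes $O(I_y(-\sigma))$. By orthogonality and \eqref{ltwo}, the contribution of the second has expectation at most
\[ 2\sum_{P(n)\le y}|a(n)|^2n^{2\sigma-1}\,\nu([\log n-\delta,\log n])\ll\sigma^{-c}\sigma\delta\le1. \]
Jensen's inequality, \eqref{trivial}, and \eqref{stable} now give
\[ \E|R_{y_{k-1}}(L)-R_{y_k}(L)|^q\le e^{-qe^k}\E Q^\tau\ll e^{-qe^k+O(k)}\Phi_q(N). \]
Since $x^q$ is subadditive, we may sum these bounds over $k$.
\end{proof}

\begin{proof}[Proof of the bound from below in Theorem~\ref{gauss}]
Take $y:=\sqrt N$, so that
\[ S_N(L)=S_y(L)+\sum_{y<p\le N}\frac{a(p)f(p)}{\sqrt p}S_y(L-\log p). \]
A special case of \cite[Theorem 2]{BHS} is that $\E|z_1+\sum_pz_pf(p)|^q\ge(\frac q2\sum_p|z_p|^2)^{q/2}$ for any finite set of complex numbers $z_1$, $z_p$. Conditioning on the $f(p)$ with $p\le y$, we obtain
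\[ \|D_N\|_q^q\gg\E Q^\tau,\qquad Q:=\int|S_y(u)|^2d\nu(u), \]
where $\nu$ now assigns the mass $b_p$ to $L-\log p$ for $y<p\le N$.

Divide $[0,\log y)$ into intervals $J$ of equal length $\delta\asymp L^{-c}$. By \eqref{short}, we have $\nu(J)\asymp\delta/L$. Average the inequality $|S_y(v)|^2\le2|S_y(u)|^2+2|S_y(u)-S_y(v)|^2$ over $J\times J$ with respect to $d\nu(u)\,dv$, and sum over $J$. This yields
\[ \frac1{\log y}\int_0^{\log y}|S_y(v)|^2dv\ll Q+\mathcal E,\qquad \E\mathcal E\ll\frac\delta L\sum_{P(n)\le y}\frac{|a(n)|^2}n\ll1. \]
By \eqref{planch}, it follows that for every $v\ge1$,
\[ I_y(v/\log y)\ll Q+\mathcal E+e^{-2v}I_y(1/\log y), \]
with a constant independent of $v$. Hence \eqref{stable} gives
\[ (4v)^{-O(1)}\Phi_q(N)\ll\|D_N\|_q^q+1+e^{-qv}\Phi_q(N). \]
For a sufficiently large constant $v$, the last term is absorbed by the left-hand side. Since $\|D_N\|_q\ge1$, the proof is complete.
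\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We begin with a model for $G_N$ on a single interval. The function $(1-|h|)^+$ is positive definite, so there is a centered Gaussian field $\phi_u(t)$, $u\ge0$, $t\in\R$, with
\[ \Cov(\phi_u(t),\phi_{u'}(t'))=\int_0^{\min(u,u')}(1-e^v|t-t'|)^+dv. \]
For fixed $t$, the process $u\mapsto\phi_u(t)$ is a standard Brownian motion. For an integer $m\ge1$, let $\mathcal T_m:=\{j/\lfloor e^m\rfloor:0\le j<\lfloor e^m\rfloor\}$, and set
\[ Z_m:=\sum_{t\in\mathcal T_m}e^{\sqrt{2c}\,\phi_m(t)},\qquad M_m(q):=\E Z_m^{q/2}. \]
Let $\psi_m$ be the step function on $[0,1)$ that equals $\sqrt{2c}\,\phi_m(t)$ from each $t\in\mathcal T_m$ to the next. Then
\begin{equation}\label{model}
Z_m\asymp e^m\int_0^1e^{\psi_m(t)}dt,\qquad \Cov(\psi_m(t),\psi_m(t'))=2c\min\Big(m,\log\frac1{|t-t'|}\Big)+O(1).
\end{equation}
By subadditivity,
\begin{equation}\label{first}
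M_m(q)\le e^{(1+cq^2/4)m},\qquad 0<q\le2.
\end{equation}

The next two lemmas sharpen this bound. They use standard devices from the theory of branching random walks (see \cite{Br,Ai}), and closely related estimates appear in \cite{M,Ham}. We include proofs in order to have exactly the statements we need.

\begin{lemma}\label{frozen}
Let $c>1$ and fix $q_1<2/\alpha$. Uniformly for $m\ge1$ and $q_0\le q\le q_1$,
\[ M_m(q)\asymp e^{\alpha qm}m^{-3\alpha q/4}. \]
If $c=4$, then also $M_m(1)\ll e^{2m}m^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. By \cite[Theorem 1.2]{DRZ}, if centered Gaussian vectors $(\varphi_{n,j})_{0\le j<n}$ have covariances $\log n-\log^+|j-j'|+O(1)$, then $\max_j\varphi_{n,j}-\sqrt2\log n+\frac{3}{2\sqrt2}\log\log n$ is tight. This applies to $\phi_m$ on $\mathcal T_m$. Thus $Z_m^{1/2}\gg e^{\alpha m}m^{-3\alpha/4}$ with probability at least $1/2$, which gives the lower bound.

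For the upper bounds, let $n:=\lceil m/\log2\rceil$. To each dyadic interval $I\subsetneq[0,1)$ attach an independent Gaussian variable with mean and variance $2\log2$. Let $V(I)$ be the sum of the variables attached to the intervals containing $I$, with $V([0,1))=0$. We say that $I$ has generation $k$ if its length is $2^{-k}$.

Consider the process equal to $\alpha(2n\log2-V(I))$ on each $I$ of generation $n$. Its variance is $2cm+O(1)$, and its covariance is at most that of $\psi_m$ plus $O(1)$. Put $\beta:=\min(\alpha,4/3)$. By Lemma~\ref{kahane} and the monotonicity of $\ell^\beta$ norms,
\[ M_m(q)\ll e^{\alpha qm}\,\E U^{\alpha q/2},\qquad U:=\Big(\sum_{I\text{ of generation }n}e^{-\beta V(I)}\Big)^{1/\beta}. \]
It therefore suffices to prove that
\begin{equation}\label{goal}
\E U\ll n^{-1/2},\qquad \Prob(U>n^{-3/2}e^y)\ll(1+y)e^{-y}\quad(y\ge0).
\end{equation}

Let $Y_k$ be the random walk with centered Gaussian steps of variance $2\log2$, started at $0$. Write $I_j$ for the ancestor of $I$ in generation $j$. Tilting each step gives, for any $g\ge0$, the many-to-one formula
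\begin{equation}\label{many}
\E\sum_{I\text{ of generation }k}e^{-V(I)}g(V(I_1),\dots,V(I_k))=\E g(Y_1,\dots,Y_k).
\end{equation}
We also use the classical estimate \cite{Ko}
\begin{equation}\label{ballot}
\Prob\Big(\min_{j\le k}Y_j\ge-y\Big)\ll(1+y)(1+k)^{-1/2},\qquad y\ge0.
\end{equation}
Apply \eqref{ballot} to the first third of the steps and to the reversed last third. The sum of the middle third has density $O(k^{-1/2})$. We obtain
\begin{equation}\label{local}
\Prob\Big(\min_{j\le k}Y_j\ge0,\ y\le Y_k\le y+1\Big)\ll(1+y)(1+k)^{-3/2}.
\end{equation}

For $I$ of generation $k\le n$, let $\Pi(I)$ be the sum of $e^{-\beta(V(I')-V(I))}$ over those descendants $I'$ in generation $n$ for which $V\ge V(I)$ along the whole line from $I$ to $I'$. It is independent of $V(I_1),\dots,V(I_k)$. By \eqref{many} and \eqref{local},
\[ \E\Pi(I)=\E\Big[e^{-(\beta-1)Y_{n-k}};\ \min_{j\le n-k}Y_j\ge0\Big]\ll(n-k+1)^{-3/2}. \]
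Fix $0\le h\le n$, and call $I$ of generation $k\ge h$ a record if $V(I)=\min_{h\le j\le k}V(I_j)$. Cutting each line of descent at its minimum over the generations $h,\dots,n$, we get
\begin{equation}\label{cut}
U^\beta\le\sum_{I\text{ a record}}e^{-\beta V(I)}\Pi(I).
\end{equation}

First take $h=0$. We use the subadditivity and concavity of $x^{1/\beta}$, then \eqref{many}, and then \eqref{ballot} for the reversed walk. Since $3/(2\beta)\ge9/8$, this gives
\[ \E U\ll\sum_{k=0}^n(1+k)^{-1/2}(n-k+1)^{-9/8}\ll n^{-1/2}. \]

Next take $h=\lceil n/2\rceil$ and $z:=\frac32\log n-y$. By \eqref{many}, applied at the first crossing, the probability that $V<-y$ somewhere is at most $e^{-y}$. Outside this event, we may restrict \eqref{cut} to those $I$ with $V(I_j)\ge-y$ for all $j\le h/2$. For nonnegative $x_i$ we have $\Prob(\sum x_i>1)\le\sum\E\min(1,x_i)$. Jensen's inequality and \eqref{many} therefore give
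\[ \Prob(U>e^{-z})\ll e^{-y}+\sum_{k=h}^n\E\Big[e^{Y_k}\min\big(1,e^{-\beta(Y_k-z)}(n-k+1)^{-3/2}\big);\ \mathcal B_k\Big], \]
where $\mathcal B_k$ is the event that $\min_{j\le h/2}Y_j\ge-y$ and $Y_k=\min_{h\le j\le k}Y_j$.

By \eqref{ballot}, we have $\Prob(\mathcal B_k)\ll(1+y)n^{-1/2}(k-h+1)^{-1/2}$. The event does not involve the steps with index in $(h/2,h]$, so conditionally on it $Y_k$ has density $O(n^{-1/2})$. Moreover, $\int_\R e^v\min(1,\eta e^{-\beta(v-z)})\,dv\ll e^z\eta^{1/\beta}$ for $\eta>0$. The sum over $k$ is thus
\[ \ll\frac{(1+y)e^z}n\sum_{k=h}^n(k-h+1)^{-1/2}(n-k+1)^{-9/8}\ll(1+y)e^zn^{-3/2}=(1+y)e^{-y}. \]
This proves \eqref{goal}.
\end{proof}

For $c\ge4$ we put
\[ \omega_m:=\begin{cases}m^{-1/2},&c=4,\\1,&c>4,\end{cases}\qquad \Lambda:=\omega_\ell L^{c/4}. \]
By \eqref{first} and Lemma~\ref{frozen},
\begin{equation}\label{mone}
M_m(1)\ll\omega_me^{(1+c/4)m}.
\end{equation}

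\begin{lemma}\label{tail}
Let $c\ge4$. Uniformly for $m\ge1$ and $\sqrt m\le v-cm/2\le6\sqrt m$,
\[ \Prob(Z_m\ge e^{2v})\gg\omega_m\,m^{-1/2}e^{(1+c/4)m-v}. \]
\end{lemma}

\begin{proof}
Put $x:=\sqrt2(v/\alpha-m)$, so that $x>0$ and $x\asymp m\omega_m$. For $t\in\mathcal T_m$, let $\mathcal A_t$ be the event that $x':=\phi_m(t)-\sqrt2m$ lies in $[x,x+1]$ and that
\[ \rho_u:=1+x'+\sqrt2u-\phi_u(t)>0\qquad\text{for all }0\le u\le m. \]
Each $\mathcal A_t$ implies $Z_m\ge e^{2v}$. Given $x'$, the process $\rho$ is a Brownian bridge from $1+x'$ to $1$. By reflection, it stays positive with probability $1-e^{-2(1+x')/m}\asymp\omega_m$. So the number $\mathcal N$ of events $\mathcal A_t$ that occur satisfies
\[ \E\mathcal N\asymp e^m\omega_mm^{-1/2}e^{-v^2/(cm)}\asymp\omega_mm^{-1/2}e^{(1+c/4)m-v}. \]
As $\Prob(\mathcal N\ge1)\ge(\E\mathcal N)^2/\E\mathcal N^2$, it remains to show that $\sum_{t'\ne t}\Prob(\mathcal A_{t'}\mid\mathcal A_t)\ll1$.

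A Brownian bridge conditioned to stay positive is a three-dimensional Bessel bridge, and hence a mixture of moduli of Brownian bridges in $\R^3$ (see \cite[Chapter XI]{RY}). At time $u$, the latter bridges have densities $O((u(m-u)/m)^{-3/2})$. Therefore
\[ \E\big[e^{-\sqrt2\rho_u}\mid\mathcal A_t\big]\ll\chi(u):=(1+u)^{-3/2}+(1+m-u)^{-3/2}. \]

Write $|t-t'|=e^{-r}$, where $0<r\le m$. Let $\pi_r$ be the probability measure $e^{-r}\delta_0+e^{u-r}du$ on $[0,r]$. Comparing covariances and integrating by parts, we find that
\[ \phi_m(t')=\int_0^r(1-e^{u-r})\,d\phi_u(t)+\xi=\int\phi_u(t)\,d\pi_r(u)+\xi, \]
where $\xi$ is centered Gaussian, is independent of the path $u\mapsto\phi_u(t)$, and has variance at most $m-r+2$. On $\mathcal A_t$, the last integral is at most $x+2+\sqrt2r-\int\rho_u\,d\pi_r(u)$. The indicator of $\mathcal A_{t'}$ is at most $\exp(\sqrt2(\phi_m(t')-\sqrt2m-x))$. Jensen's inequality for $\pi_r$ now gives
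\[ \Prob(\mathcal A_{t'}\mid\mathcal A_t)\ll e^{2r-2m}e^{m-r}\int\chi\,d\pi_r\ll e^{r-m}\chi(r). \]
There are $O(e^{m-k})$ points $t'$ with $k\le r<k+1$, and $\sum_{k=0}^m\chi(k)\ll1$.
\end{proof}

We return to $\Phi_q(N)$ and abbreviate $G(t):=G_N(it)$. Replace $\ell$ by $\lfloor\ell\rfloor$. By Lemma~\ref{kahane} this changes $\Phi_q(N)$ by a bounded factor, and the same is true of the expressions in Theorem~\ref{main}. So we may assume that $\ell$ is a large integer. By \eqref{cosine},
\begin{equation}\label{cov}
\Cov(G(t),G(t+h))=2c\min\big(\ell,\log^+(1/|h|)\big)+O(1),\qquad|h|\le2.
\end{equation}
Let $J$ be an interval of length $e^{m-\ell}$, where $1\le m\le\ell$. Up to $O(1)$, the covariance of $G$ on $J$ is that of a rescaled copy of $\psi_m$ plus an independent Gaussian variable of variance $2c(\ell-m)$. Lemma~\ref{kahane} and \eqref{model} give
\begin{equation}\label{interval}
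\E\Big(L\int_Je^{G(t)}dt\Big)^{q/2}\asymp e^{cq^2(\ell-m)/4}M_m(q),\qquad0<q\le2.
\end{equation}
The contribution to $\Phi_q(N)$ from $|t|\asymp e^{m-\ell}$ is therefore of order
\[ A_m:=e^{cq^2(\ell-m)/4-qm}M_m(q). \]
For $1<c<4$, Lemma~\ref{frozen} shows that
\begin{equation}\label{am}
A_m\asymp L^{cq^2/4}e^{cq(q_c-q)m/4}m^{-3\alpha q/4}.
\end{equation}

Put $E:=\min(\ell,(1-q)^{-1})$, and note that $E^q\asymp E$. In view of Theorem~\ref{gauss}, we have to prove that $\Phi_q(N)$ has order $L^{cq^2/4}$ if $c\le1$, order $\sum_{m=1}^\ell A_m$ if $1<c<4$, and order $\Lambda^qE$ if $c\ge4$.

\begin{proof}[Proof of the bound from above in Theorem~\ref{main}]
Split $[-1,1]$ at the points $\pm e^{m-\ell}$, $1\le m<\ell$. Subadditivity and \eqref{interval} give
\[ \Phi_q(N)\ll\sum_{m=1}^\ell A_m+\E X^\tau, \]
where
\[ X:=\sum_{j\in\mathbb Z}\frac{X_j}{1+j^2},\qquad X_j:=\frac1L\int_j^{j+1}e^{G(t)}dt. \]
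The $X_j$ are identically distributed. For $1<q'\le2$, we get in the same way
\begin{equation}\label{far}
\E X^{q'/2}\ll(q'-1)^{-1}L^{-q'}M_\ell(q').
\end{equation}

If $c\le1$, then $M_m(q)\le M_m(2)^{q/2}\le e^{qm}$, so $\sum A_m\ll L^{cq^2/4}$. Also $\E X\ll1$, by \eqref{far} with $q'=2$.

If $1<c<4$, we fix $q'\in(1,2/\alpha)$. Then \eqref{far}, Lemma~\ref{frozen}, and H\"older's inequality give $\E X^\tau\ll(L^{\alpha-1}\ell^{-3\alpha/4})^q\asymp A_\ell$.

Now let $c\ge4$. By \eqref{mone} and the inequality $M_m(q)\le M_m(1)^q$,
\[ \sum_{m=1}^\ell A_m\ll L^{cq/4}\sum_{m=1}^\ell\omega_m^q\,e^{-cq(1-q)(\ell-m)/4}\ll\Lambda^qE, \]
as one sees by treating $m\ge\ell/2$ and $m<\ell/2$ separately.

We bound $\E X^\tau$ in two ways. Since $\sum_j\min(1,x^2/(1+j^2))\ll x$ for $x>0$, we have for $y>0$
\[ \Prob(X>y^2)\le\sum_j\E\min\Big(1,\frac{X_j}{y^2(1+j^2)}\Big)\ll\frac{\E X_0^{1/2}}y\ll\frac\Lambda y, \]
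by \eqref{interval} and \eqref{mone}. Hence $\E X^\tau\ll\Lambda^q/(1-q)$ when $q<1$.

Second, take $q'=1+\varepsilon$ with $\varepsilon:=1/(\ell\omega_\ell)$. Then
\[ 1-q'+cq'^2/4=cq'/4+(c/4-1)\varepsilon+c\varepsilon^2/4=cq'/4+O(1/\ell). \]
So \eqref{first} and \eqref{far} give $\E X^{q'/2}\ll\varepsilon^{-1}L^{cq'/4}$. By H\"older's inequality, $\E X^{1/2}\ll\varepsilon^{-1}L^{c/4}=\ell\Lambda$, and thus $\E X^\tau\ll\ell\Lambda^q$. The two bounds together give $\E X^\tau\ll\Lambda^qE$.
\end{proof}

The lower bound for $c\ge4$ comes from large $t$. There \eqref{cosine} says nothing about the small primes, and we control them on average instead. For an integer $r\ge0$, put
\[ K_r(h):=2\sum_{\log p\le e^r}b_p\cos(h\log p). \]

\begin{lemma}\label{mean}
There is a constant $C_0$ such that $\int_0^Te^{K_r(h)/4}dh\ll T$ whenever $T\ge e^{C_0r}$.
\end{lemma}

\begin{proof}
Write $K_r=2\sum_{j=0}^rk_j$, where $k_j(h)$ is the sum of $b_p\cos(h\log p)$ over $e^{j-1}<\log p\le e^j$. By \eqref{short}, there is a constant $C_1$ with $|k_j|\le C_1$ for all $j$. Put $C_0:=C_1+2$. If $j$ is the largest index up to $r$ with $|k_j(h)|>e^{-j}$, then $K_r(h)/4\le C_1j+O(1)$. If there is no such index, then $K_r(h)\ll1$. In either case
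\[ e^{K_r(h)/4}\ll1+\sum_{j=0}^re^{C_0j}k_j(h)^2. \]
Majorize the indicator of $[0,T]$ by a Fej\'er kernel whose Fourier transform is supported in $[-1/T,1/T]$. With $p$ and $p'$ running over the primes occurring in $k_j$, \eqref{short} gives
\[ \frac1T\int_0^Tk_j(h)^2dh\ll\sum_{|\log p-\log p'|\le1/T}b_pb_{p'}\ll\frac1T+e^{-(C_0+1)j}. \]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the bound from below in Theorem~\ref{main}]
For $c\le1$, the bound is \eqref{trivial}. We divide the rest of the proof into three steps.

\emph{Step 1: $\Phi_q(N)\gg\sum_{m=1}^\ell A_m$ for every $c$.} Let $J_m:=[e^{m-\ell},2e^{m-\ell})$ for $1\le m\le\ell$. If $j<m$, the distance between any point of $J_j$ and any point of $J_m$ is $\asymp e^{m-\ell}$. Let $B$ be a standard Brownian motion, and let $\psi_1,\dots,\psi_\ell$ be independent of each other and of $B$. By \eqref{model} and \eqref{cov}, the process equal to
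\[ \sqrt{2c}\,B_{\ell-m}+\psi_m(e^{\ell-m}t-1)\quad\text{on }J_m \]
has the same covariance as $G$ on $\bigcup J_m$, up to $O(1)$. Lemma~\ref{kahane} gives
\[ \Phi_q(N)\gg\E\max_m\eta_m^2,\qquad\eta_m:=\big(e^{\sqrt{2c}B_{\ell-m}-2m}Z_m\big)^{q/4}, \]
where the $Z_m$ are independent of each other and of $B$. Here $\E\eta_m^2=A_m$. For $j<m$, we have
\[ \E\eta_j\eta_m=e^{c\tau^2(\ell-m)+c\tau^2(m-j)/4}\,\E(e^{-2j}Z_j)^{q/4}\,\E(e^{-2m}Z_m)^{q/4}\le e^{-c\tau^2(m-j)/4}\sqrt{A_jA_m}. \]
Thus $\E(\sum\eta_m)^2\ll\sum A_m$. By the Cauchy--Schwarz inequality,
\[ \Big(\sum A_m\Big)^2\le\Big(\E\Big[\max_m\eta_m\sum\eta_m\Big]\Big)^2\ll\E\max_m\eta_m^2\cdot\sum A_m. \]
This completes Step 1, and with it the case $1<c<4$.

\emph{Step 2: $c=4$ and $1-q\le\ell^{-1/2}$.} For $m\le\ell$, Lemma~\ref{tail} gives
\[ M_m(q)\ge q\int_{2m+\sqrt m}^{2m+6\sqrt m}e^{qv}\,\Prob(Z_m\ge e^{2v})\,dv\gg m^{-1/2}e^{2qm}. \]
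By Step 1, we get
\[ \Phi_q(N)\gg\ell^{-1/2}L^q\sum_{m=1}^\ell e^{-q(1-q)(\ell-m)}\asymp\Lambda^qE. \]

\emph{Step 3: the remaining cases with $c\ge4$.} Put $W:=(c/4-1)\ell/2+\sqrt\ell$. We will show that
\begin{equation}\label{stepthree}
\Phi_q(N)\gg\Lambda^q\min\big(W,(1-q)^{-1}\big).
\end{equation}
This suffices, because $W\asymp\ell$ when $c>4$, while $W=\sqrt\ell$ when $c=4$.

Let $r:=\lfloor\varepsilon W\rfloor$, where $\varepsilon>0$ is a constant so small that $r\le\ell/2$ and $C_0r\le W$. Put $m:=\ell-r$. Write $G=G'+G''$, where $G'$ is the part of $G$ coming from the primes with $\log p\le e^r$. Thus $G'$ has covariance $K_r$. By \eqref{short}, the function $K_r$ is Lipschitz with constant $O(e^r)$, and $K_r(0)=2cr+O(1)$. By \eqref{cosine} with $\kappa=4/\varepsilon$, the covariance of $G''$ is
\[ 2c\min\big(m,\log^+(e^{-r}/|h|)\big)+O(1),\qquad|h|\le2e^{3W}. \]

Let $t_i$ run through the multiples of $2e^{-r}$ in $[e^W,e^{3W}]$. Take copies $\psi^{(i)}$ of $\psi_m$, independent of each other and of $G'$, and let $Z^{(i)}$ be the corresponding copies of $Z_m$. The process equal to
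\[ G'(t_i)+\psi^{(i)}(e^r(t-t_i))\quad\text{on }[t_i,t_i+e^{-r}) \]
has the same covariance as $G$ on the union of these intervals, up to $O(1)$. By Lemma~\ref{kahane},
\[ \Phi_q(N)\gg\E H^q,\qquad H:=\max_i\frac{(e^{G'(t_i)}Z^{(i)})^{1/2}}{Lt_i}. \]
Since $\E H^q\ge q\Lambda^q\int_0^We^{qw}\Prob(H\ge\Lambda e^w)\,dw$, the bound \eqref{stepthree} will follow from
\begin{equation}\label{htail}
\Prob(H\ge\Lambda e^w)\gg e^{-w},\qquad0\le w\le W.
\end{equation}

Fix $w$ and put $T:=e^{2W-w}$, so that $T\ge e^W$. Call $i$ good if
\[ T\le t_i\le Te^{\sqrt\ell}\qquad\text{and}\qquad|G'(t_i)-cr|\le\sqrt\ell, \]
and set
\[ \Sigma:=\sum_{i\text{ good}}\frac{e^{G'(t_i)/2}}{t_i}. \]
Under the probability measure with density proportional to $e^{G'(t_i)/2}$, the variable $G'(t_i)$ is Gaussian with mean $cr+O(1)$ and variance $O(\ell)$. Hence
\[ \E\Sigma\asymp\sqrt\ell\,e^{(1+c/4)r}. \]
For the second moment we drop the condition on $G'$ and use the Lipschitz bound for $K_r$. This gives
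\[ \E\Sigma^2\ll e^{(2+c/2)r}\int_T^{2Te^{\sqrt\ell}}\frac{dt}t\int_0^{2Te^{\sqrt\ell}}\frac{e^{K_r(h)/4}}{\max(T,h)}\,dh\ll\ell\,e^{(2+c/2)r}, \]
by Lemma~\ref{mean} and a dyadic decomposition in $h$. By the Paley--Zygmund inequality, $\Sigma\ge\E\Sigma/2$ with probability $\gg1$.

Condition on $G'$, and suppose that $\Sigma\ge\E\Sigma/2$. The events
\[ Z^{(i)}\ge e^{2v_i},\qquad v_i:=\log(\Lambda e^wLt_i)-G'(t_i)/2, \]
are independent, and each of them implies $H\ge\Lambda e^w$. For good $i$ we have
\[ \tfrac32\sqrt\ell-O(\log\ell)\le v_i-cm/2\le\tfrac72\sqrt\ell+O(\log\ell). \]
Since $\ell/2\le m\le\ell$, Lemma~\ref{tail} applies. The probabilities of these events, summed over the good $i$, are therefore
\[ \gg\frac{\omega_\ell\,e^{(1+c/4)m}}{\sqrt\ell\,\Lambda e^wL}\,\Sigma=\frac{e^{-w}\,\Sigma}{\sqrt\ell\,e^{(1+c/4)r}}\gg e^{-w}. \]
By independence, at least one of them occurs with probability $\gg e^{-w}$. This proves \eqref{htail}, and the theorem follows.
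\end{proof}

\section{The case $\lambda_a(x)=c\log\log x+O(1)$}\label{secexample}

The bounds \eqref{bhs} require only (A) and \eqref{selberg}, and one would like Theorem~\ref{main} to hold in the same generality. It does not.

\begin{theorem}\label{example}
Let $0<c\le1$. There is a multiplicative function $a(n)$, supported on the square-free integers, with $a(p)\ll\log p$ and satisfying \eqref{selberg}, and there is a sequence $N_k\to\infty$, such that for every $q>0$
\[ \|D_{N_k}\|_q\gg_q(\log N_k)^{c/10}. \]
\end{theorem}

This function satisfies (A), yet the estimate $\|D_N\|_q\ll L^{cq/4}$ fails for every $q<2/5$.

\begin{proof}
Let $x_j:=\exp(e^{5j/c})$, and let $\mathcal P_j$ be the set of primes in $(x_j,(1+2^{-j})x_j]$. By the prime number theorem with its classical error term, there is $j_0\ge1$ such that $|\mathcal P_j|\asymp2^{-j}x_j/\log x_j$ for $j\ge j_0$. Put $a(p):=(5p/|\mathcal P_j|)^{1/2}$ for $p\in\mathcal P_j$ and $j\ge j_0$, and let $a$ vanish at all other prime powers. Then $a(p)\ll\log p$. Each $\mathcal P_j$ contributes $5$ to $\lambda_a$, so \eqref{selberg} holds.

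Set $N_k:=3x_{j_0}\cdots x_k$. We have $x_j\ge3\prod_{j_0\le i<j}x_i$ for every $j\ge j_0$. In particular, no prime from $\mathcal P_j$ with $j>k$ occurs in $D_{N_k}$. For $p\in\mathcal P_j$, replace $f(p)$ by $z_jf(p)$, where $|z_j|=1$. This does not change the distribution of $f$, and it turns $\sum_{n\le N_k}a(n)f(n)/\sqrt n$ into a polynomial in $z_k,\dots,z_{j_0}$.

Order the monomials lexicographically, starting from $z_k$. A monomial higher than $z_k\cdots z_{j_0}$ would come from an integer $n>x_j^2x_{j+1}\cdots x_k\ge N_k$ for some $j$, so none occurs. Since $\prod_{j\ge1}(1+2^{-j})<3$, every product of one prime from each of $\mathcal P_{j_0},\dots,\mathcal P_k$ is at most $N_k$. The leading coefficient is therefore
\[ \prod_{j=j_0}^k\Gamma_j,\qquad\Gamma_j:=\sqrt{5/|\mathcal P_j|}\sum_{p\in\mathcal P_j}f(p). \]
The $L^q$ mean of a polynomial over the unit circle is at least the modulus of its leading coefficient. Applying this to $z_k,\dots,z_{j_0}$ in turn, we obtain
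\[ \|D_{N_k}\|_q^q\ge\prod_{j=j_0}^k\E|\Gamma_j|^q. \]

By the central limit theorem, $\Gamma_j$ converges in distribution to $\sqrt5\,g$, where $g$ is a standard complex Gaussian variable. We have $\E\log|g|=-\gamma/2$, with $\gamma$ Euler's constant. Hence
\[ \liminf_{j\to\infty}(\E|\Gamma_j|^q)^{1/q}\ge\sqrt5\,e^{-\gamma/2}>1.67>e^{1/2}. \]
It follows that $\|D_{N_k}\|_q\gg_qe^{k/2}\asymp(\log N_k)^{c/10}$.
\end{proof}

\section{Final remarks}\label{secfinal}

The proof shows which frequencies $t$ are responsible for each case of Theorem~\ref{main}. For $1<c<4$, they are $|t|\asymp1/L$ when $q>q_c$ and $|t|\asymp1$ when $q<q_c$. At $q=q_c$, the scale $|t|\asymp e^m/L$ contributes in proportion to $m^{-3(1-1/\alpha)}$. These contributions are summable exactly when $c>9/4$, which explains the further transition in \eqref{table}. For $c\ge4$ and fixed $q<1$, the norm is already attained on the range $\log|t|=(c/4-1)\ell+O(\sqrt\ell)$.

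Theorem~\ref{main} gives the order of magnitude and not an asymptotic formula, because Lemma~\ref{kahane} loses a constant factor each time it is used. The estimates are also not uniform as $q\to0$, or as $c$ approaches $1$ or $4$.

Finally, the proof uses (C) for only one sufficiently large $\kappa$, depending on $a$. Theorem~\ref{example} shows that some hypothesis beyond (A) and \eqref{selberg} is necessary, but we have not identified the weakest one.

\end{document}
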